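\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Arbitrarily many steady films of equal mass on a rotating cylinder: a continuation approach for small surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Steady viscous films on a rotating horizontal cylinder are described by the positive $2\pi$-periodic solutions of
\begin{equation*}
h-\tfrac13h^{3}\cos\theta+\tfrac{\varepsilon}{3}h^{3}(h'+h''')=q .
\end{equation*}
We prove that the number of solutions of equal mass tends to infinity as $\varepsilon\to0^{+}$, when the mass is an explicit multiple of $\varepsilon^{-1/6}$. This answers a question raised by Badali, Chugunova, Pelinovsky and Pollack in 2011. We also obtain two solutions for every flux $0<q\le 1/2$ and every $\varepsilon>0$. The proofs combine Leray--Schauder degree, a blow-up analysis and a winding argument.

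\smallskip\noindent
\textit{2020 Mathematics Subject Classification:} 34B18, 34C25, 34E15, 47H11, 76A20.

\noindent
\textit{Keywords:} coating and rimming flows, positive periodic solutions, multiplicity, topological degree, Landau--Levich equation.
\end{abstract}

\section{Introduction}\label{sec-1}

The subject of this paper is the third order equation
\begin{equation}\label{eq-main}
h-\tfrac13h^{3}\cos\theta+\tfrac{\varepsilon}{3}h^{3}(h'+h''')=q,
\end{equation}
derived by Pukhnachov \cite{Pu77} for the thickness $h(\theta)$ of a steady film carried by a rotating horizontal cylinder. The parameter $\varepsilon>0$ measures surface tension and the constant $q$ is the \textit{flux}. The bottom of the cylinder is at $\theta=-\pi/2$, and the wall rises for $|\theta|<\pi/2$. A \textit{steady state} is a pair $(h,q)$ solving \eqref{eq-main}, with $h$ positive and $2\pi$-periodic. Its \textit{mass} is
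\begin{equation*}
M=\int_{0}^{2\pi}h\,d\theta .
\end{equation*}
The mass is conserved by the associated evolution equation, so the natural problem is to count the steady states of a given mass.

For $\varepsilon=0$ the equation is algebraic, and Moffatt \cite{Mo77} showed that a continuous film exists precisely when $0<q\le2/3$. For $\varepsilon>0$, Pukhnachov \cite{Pu05} studied extreme values of the parameters and showed that a given flux may carry two solutions or none; see also the computations in \cite{Ka07}. The necessary condition $q^{2}\le 8/9$ is proved in \cite{CPT10}. The recent papers \cite{JLLV26,KLV24} treat nearly constant steady states of related models.

Much more structure has been observed for small $\varepsilon$. Matched asymptotic expansions \cite{AHS03,BBK08} describe a pool at the bottom of the cylinder, from which the wall draws a film. Benilov, Benilov and Kopteva \cite{BBK08} found numerically a loop in the mass--flux diagram, and hence three steady states of equal mass (see also \cite{GS11}). Badali, Chugunova, Pelinovsky and Pollack \cite{BCPP11} exhibited five. They observed that further loops appear, and drift towards large masses, as $\varepsilon$ decreases. The first open question at the end of their paper is whether the number of solution branches tends to infinity as $\varepsilon\to0^{+}$. We are not aware of an earlier proof that even two steady states of \eqref{eq-main} can have the same mass.

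\medskip

We answer this question in the affirmative and locate the masses at which the branches accumulate. The statement involves the Landau--Levich problem \cite{LL42}
\begin{equation*}
U'''=\frac{1-U}{U^{3}},\qquad U>1,\qquad U(+\infty)=1 .
\end{equation*}
Its solution is unique up to translation, and $K_{0}:=U''(-\infty)$ is finite and positive (numerically, $K_{0}\approx0.643$). We put
\begin{equation*}
\kappa(m):=\frac19\Bigl(\frac{135\,m}{2}\Bigr)^{2/5},\qquad
m_{*}:=\frac{2}{135}\Bigl(\frac{27K_{0}}{2}\Bigr)^{5/2}\approx3.29,
\end{equation*}
so that $\frac23\kappa(m_{*})=K_{0}$.

\begin{theorem}\label{th-1}
For every integer $N\ge1$ there exist $\sigma_{N}>0$ and $\varepsilon_{N}>0$ such that, if
\begin{equation*}
0<\varepsilon<\varepsilon_{N}\qquad\text{and}\qquad\bigl|(\varepsilon/3)^{1/6}M-m_{*}\bigr|\le\sigma_{N},
\end{equation*}
then \eqref{eq-main} has at least $N$ steady states of mass $M$.
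\end{theorem}

The proof does not glue approximate solutions, and it needs no nondegeneracy of the steady states. Degree theory gives a continuum of steady states along which the mass sweeps a prescribed interval. To each of them we attach a point of the plane, which records the slope and the curvature of the film at the edge of the pool. For small $\varepsilon$ this point must travel to the centre of a spiral without crossing it. It therefore winds around the centre, and at every half turn the rescaled mass passes through $m_{*}$.

The spiral comes from the saddle-focus of the Landau--Levich equation. This Shilnikov-type mechanism is known to produce oscillating bifurcation curves in autonomous dip-coating models \cite{TGT14}. The main work here is to show that \textit{every} steady state with mass of order $\varepsilon^{-1/6}$ is governed by the autonomous equation at the edge of the pool, and to determine its flux. In particular, we justify the leading order flux law derived formally in \cite{AHS03,BBK08}.

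\begin{corollary}\label{cor-1}
There is $m^{*}\ge m_{*}$ with the following property. Let $(h_{n},q_{n})$ be steady states with $\varepsilon_{n}\to0$ and $(\varepsilon_{n}/3)^{1/6}M_{n}\to m\in(0,\infty)$. Then $q_{n}\to2/3$ if $m\le m_{*}$, and $q_{n}\to K_{0}/\kappa(m)$ if $m>m^{*}$.
\end{corollary}

The same continuum gives pairs of solutions when the flux is prescribed.

\begin{theorem}\label{th-2}
If $0<q\le1/2$, then \eqref{eq-main} has at least two positive $2\pi$-periodic solutions for every $\varepsilon>0$. If $1/2<q<2/3$, the same holds for all sufficiently small $\varepsilon>0$.
\end{theorem}

Our arguments give no explicit value of $\varepsilon_{N}$, and they do not address the stability of the solutions.

\medskip

Section~\ref{sec-2} contains the degree computation and three lemmas on the Landau--Levich equation. It ends by deducing Theorem~\ref{th-1} from a compactness statement, Proposition~\ref{prop}, which is proved in Section~\ref{sec-3}. Corollary~\ref{cor-1} and Theorem~\ref{th-2} are proved in Section~\ref{sec-4}.

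\section{The topological setting}\label{sec-2}

Throughout the paper we write
\begin{equation*}
\eta:=(\varepsilon/3)^{1/3},\qquad g_{q}(s):=\frac{s-q}{s^{3}},\qquad g:=g_{1},\qquad G(s):=\frac12\Bigl(1-\frac1s\Bigr)^{2}.
\end{equation*}
For $q>0$, the function $G(s/q)/q$ is a primitive of $g_{q}$, and $\max g_{q}=4/(27q^{2})$ is attained at $s=3q/2$. Moreover $G(s)\le1/2$ if and only if $s\ge1/2$. The steady states of mass $M$ are the positive periodic solutions, for $\tau=1$, of
\begin{equation}\label{eq-tau}
\eta^{3}(h'''+h')+g_{q}(h)=\frac{\tau}{3}\cos\theta,\qquad\int h=M .
\end{equation}
Integrals without limits are taken over a period.

The operator $L:=\eta^{3}(\partial^{3}+\partial)+1$ has a compact inverse on the space $\mathcal C_{2\pi}$ of continuous $2\pi$-periodic functions. Hence \eqref{eq-tau} is the fixed point problem for the locally compact map
\begin{equation*}
\Phi_{\tau,M}(h,q):=\Bigl(L^{-1}\bigl(h-g_{q}(h)+\tfrac{\tau}{3}\cos\theta\bigr),\ q+\textstyle\int h-M\Bigr)
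\end{equation*}
on the open set $\Omega:=\{(h,q)\in\mathcal C_{2\pi}\times\mathbb R:\min h>0\}$. The degree of $Id-\Phi_{\tau,M}$ in $\Omega$ is defined when the fixed point set is compact. Homotopy invariance and the Leray--Schauder continuation theorem hold for families whose fixed points form a compact set (see \cite{Ma99}).

A \textit{continuum} is a compact connected set. We use two standard consequences of Whyburn's lemma \cite{Wh58}. Let $f$ be a continuous real function on a continuum. If $f$ takes the values $\alpha<\beta$, then some subcontinuum of $\{\alpha\le f\le\beta\}$ meets both $\{f=\alpha\}$ and $\{f=\beta\}$. If $f$ takes the value $\alpha$, then every component of $\{f\le\alpha\}$, and every component of $\{f\ge\alpha\}$, meets $\{f=\alpha\}$.

\subsection{Preliminary lemmas}\label{sec-2.1}

We begin with integral estimates of the kind used in \cite{CPT10,Pu05}.

\begin{lemma}\label{lem-bounds}
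Every positive periodic solution of \eqref{eq-tau}, with $0\le\tau\le1$, satisfies $\min h\le q\le M/2\pi$ and
\begin{gather}
\int(h''^{2}-h'^{2})\le\frac{M}{3\eta^{3}},\qquad\int h''^{2}\le\frac{M}{\eta^{3}}+M^{2},\label{eq-H2}\\
\int_{\min h/q}^{\max h/q}\frac{(s-1)^{2}}{s^{3}}\,ds\le M\|h'\|_{\infty}.\label{eq-log}
\end{gather}
If $\tau=1$, then $\int g_{q}(h)(1+\cos\theta)=\pi/3$ and $q<1$.
\end{lemma}

\begin{proof}
Since $\int g_{q}(h)=0$, the flux is the mean of $h$ with weight $h^{-3}$. This weight is a decreasing function of $h$, so $\min h\le q\le M/2\pi$.

Multiplication by $h'$ gives $\eta^{3}\int(h''^{2}-h'^{2})=-\frac{\tau}{3}\int h\sin\theta$. This yields \eqref{eq-H2}, because $k^{4}\le\frac43(k^{4}-k^{2})$ for $|k|\ge2$ and the Fourier coefficients of $h>0$ have modulus at most $M/2\pi$. Multiplication by $h-q$ gives $\int(h-q)^{2}h^{-3}=\frac{\tau}{3}\int h\cos\theta\le M$, and \eqref{eq-log} follows by the substitution $s=h(\theta)/q$.

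For the last assertion, multiply by $1+\cos\theta$. The bound on $g_{q}$ then gives $q^{2}\le8/9$, as in \cite{CPT10}.
\end{proof}

\begin{lemma}\label{lem-cont}
For all $\varepsilon>0$ and $0<M_{0}<M_{1}$ there is a continuum of steady states whose set of masses is $[M_{0},M_{1}]$.
\end{lemma}

\begin{proof}
Let $\tau\in[0,1]$ and $M\in[M_{0},M_{1}]$. By \eqref{eq-H2}, the solutions of \eqref{eq-tau} are bounded in $\mathcal C^{1}$. The integral in \eqref{eq-log} diverges at $0$ and at $+\infty$, and $\min h\le q\le\max h$. Hence $\max h/\min h$ is bounded, and $h$ and $q$ are bounded away from zero. By the equation, the solutions form a compact subset of $\Omega$, even in the topology of $\mathcal C^{3}\times\mathbb R$.

For $\tau=0$ we have $\int(h-q)^{2}h^{-3}=0$, so the only solution is $h\equiv q=M/2\pi$. The linearized problem is $\eta^{3}(v'''+v')+(v-p)/q^{3}=0$, $\int v=0$. Multiplying by $v-p$ we find $v\equiv p=0$. The degree is therefore $\pm1$ for $\tau=0$, and so also for $\tau=1$. The continuation theorem, with parameter $M$, gives the continuum.
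\end{proof}

Next we consider the autonomous equation
\begin{equation}\label{eq-LL}
U'''+g(U)=0,\qquad U>0,
\end{equation}
and its well-known Lyapunov function
\begin{equation*}
E:=U'U''+G(U),\qquad E'=U''^{2}.
\end{equation*}
The only equilibrium is $(U,U',U'')=(1,0,0)$, with eigenvalues $-1$ and $e^{\pm i\pi/3}$. Its stable manifold is a curve tangent to $(1,-1,1)$. The branch with $U>1$ is the \textit{Landau--Levich orbit}.

The open set $\mathcal N:=\{U>1,\ U'<0<U''\}$ is backward invariant, since $U'''<0$ there, and it contains this orbit. Solutions in $\mathcal N$ grow at least quadratically in backward time. Hence
\begin{equation*}
K:=U''(-\infty)=U''(0)+\int_{-\infty}^{0}g(U)\,ds
\end{equation*}
is a positive continuous function on $\mathcal N$, constant along orbits. For $R>1$ we identify the section $\Sigma_{R}:=\mathcal N\cap\{U=R\}$ with a quadrant of the $(U',U'')$-plane. Each orbit meets $\Sigma_{R}$ at most once, and transversally. The Landau--Levich orbit meets it at a point $P_{R}$, with $K(P_{R})=K_{0}$.

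We call a solution of \eqref{eq-LL} \textit{admissible} if it is defined on $\mathbb R$, meets $\mathcal N$, and satisfies $U\ge1/2$ and $E\le1/2$ everywhere. The points of its orbit are also called admissible.

\begin{lemma}\label{lem-adm}
There is $K_{1}\ge K_{0}$ such that $K\le K_{1}$ for all admissible solutions. An admissible solution with $E\le0$ on $\mathbb R$ lies on the Landau--Levich orbit.
\end{lemma}

\begin{proof}
On an interval where $U''\ge K/2$ we have $U\ge\frac12+\frac K4(s-s_{0})^{2}$, where $s_{0}$ is the minimum point on that interval. So the integral of $g(U)\le U^{-2}$ over it is at most $CK^{-1/2}$. If $K$ is large, it follows that $U''$ never drops to $K/2$. Then $E\to+\infty$, which is excluded.

Suppose now that $E\le0$. At a zero of $U'$ we would have $U=1$ and $E=0$. Then $U''$ would vanish from that point on, and $U\equiv1$. Hence $U'<0$ on $\mathbb R$, and $U$ decreases to a limit not smaller than $1/2$. As $U'''$ is bounded, $U'$ and $U''$ tend to zero, and the limit is $1$.
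\end{proof}

\begin{lemma}\label{lem-sign}
If $R$ is large and $0<|t|\le K_{0}/4$, then $K(P_{R}+(0,t))-K_{0}$ has the sign of $t$.
\end{lemma}

\begin{proof}
Let $U_{t}$ be the solution starting at $P_{R}+(0,t)$. For large $R$ we have $U_{t}''(0)\ge K_{0}/2$, so $U_{t}(-s)\ge R+K_{0}s^{2}/4$ for $s\ge0$. The function $W(s):=(U_{t}(-s)-U_{0}(-s))/t$ satisfies $W(0)=W'(0)=0$, $W''(0)=1$ and
\begin{equation*}
W'''=-c(s)W,\qquad0\le c(s)\le2(R+K_{0}s^{2}/4)^{-3}.
\end{equation*}
As long as $W''>0$ we have $0\le W\le s^{2}/2$, and so
\begin{equation*}
W''\ge1-\int_{0}^{\infty}s^{2}(R+K_{0}s^{2}/4)^{-3}\,ds\ge\frac12
\end{equation*}
for large $R$. Thus $W''(+\infty)\ge1/2$.
\end{proof}

\begin{lemma}\label{lem-spiral}
For every $R>1$ there is a continuous injective curve $\Gamma\colon(t_{0},t_{1}]\to\Sigma_{R}\setminus\{P_{R}\}$, containing no admissible point, such that $\Gamma(t)\to P_{R}$ and a continuous determination of $\arg(\Gamma(t)-P_{R})$ tends to $+\infty$ as $t\to t_{0}^{+}$.
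\end{lemma}

\begin{proof}
We shoot backwards from the points $(1/3,0,t)$, $t\in\mathbb R$. At all of them $E=2$. So they lie on distinct orbits, and none is admissible.

\smallskip\noindent
\textit{Step 1. Choice of $t_{0}$.} The set $\{E<0\}$ is the disjoint union of the open, backward invariant sets $\mathcal O_{\pm}:=\{E<0,\ \pm U'<0\}$. As $t\to\pm\infty$, the function $U(r/\sqrt{|t|})$ tends to $1/3\pm r^{2}/2$ in $\mathcal C^{2}([-1/2,0])$, so the backward orbit enters $\mathcal O_{\pm}$. Let $t_{0}$ be the largest $t$ for which it does not enter $\mathcal O_{+}$. By openness, the orbit for $t=t_{0}$ does not enter $\mathcal O_{-}$ either.

\smallskip\noindent
\textit{Step 2. For $t=t_{0}$ the backward orbit tends to the equilibrium.} On its maximal backward interval we have $0\le E\le2$, so $U''\in L^{2}$. On a bounded interval where $U'$ is bounded, the integral of $G(U)=E-(U'^{2}/2)'$ is bounded. This keeps the Lipschitz function $U$ away from zero. In particular, the solution exists on $(-\infty,0]$.

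Suppose that $s_{n}\to-\infty$ and $U(s_{n})$ is bounded. Since $U>0$ and $U''\in L^{2}$, a subsequence of $U(s_{n}+\cdot)$ converges in $\mathcal C^{1}_{loc}(\mathbb R)$ to a non-negative affine function, that is, to a constant. The constant is positive by the previous remark, and it equals $1$ by the equation. So either $U(-\infty)=1$ or $U(-\infty)=+\infty$.

In the second case $U'''<0$ near $-\infty$, and $U''\in L^{2}$ gives $U''(-\infty)=0$ and $U''<0$ near $-\infty$. By concavity $U\le C|s|$, whence $U'''\le-c/s^{2}$ and $U''\le-c/|s|$. Then $U'(-\infty)=+\infty$, which contradicts $U>0$. Hence $U\to1$ and $U'''\to0$, and so $U',U''\to0$.

\smallskip\noindent
\textit{Step 3. The spiral.} As $t\to t_{0}^{+}$, the backward orbit passes arbitrarily close to the equilibrium. It does not converge to it, because it enters $\mathcal O_{+}$. By hyperbolicity, it stays in a small fixed neighbourhood for a time tending to infinity, and it leaves at a point whose distance from the stable manifold tends to zero. The branch of this manifold with $U<1$ lies in $\mathcal O_{-}$, so the orbit follows the other branch. It therefore meets $\Sigma_{R}$ at a point $\Gamma(t)\ne P_{R}$, which depends continuously and injectively on $t$ and tends to $P_{R}$.

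For $1-c\le U\le R$, with $c>0$ small, the stable manifold is a smooth graph $(U',U'')=(p_{1}(U),p_{2}(U))$, with $p_{1}'(1)=-1$ and $p_{2}'(1)=1$. Along any solution in this range, $z:=(U'-p_{1}(U),\,U''-p_{2}(U))$ satisfies
\begin{equation*}
z_{1}'=z_{2}-p_{1}'(U)z_{1},\qquad z_{2}'=-p_{2}'(U)z_{1}.
\end{equation*}
The angular velocity of $z$ is bounded. At $U=1$ it equals $-(z_{1}^{2}+z_{1}z_{2}+z_{2}^{2})/|z|^{2}\le-1/2$, so we may assume that it is at most $-1/4$ for $|U-1|\le c$.

Fix a very negative time $s_{1}$. At $t=t_{0}$ we have $z(s_{1})\neq0$, since that orbit is not in the stable manifold. So $\arg z(s_{1})$ is continuous in $t$ near $t_{0}$. Between $s_{1}$ and the crossing of $\Sigma_{R}$ we have $U\in[1-c,R]$. The total time tends to infinity as $t\to t_{0}^{+}$, while the time spent in $\{U>1+c\}$ stays bounded. Since $z=\Gamma(t)-P_{R}$ at the crossing, the conclusion follows.
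\end{proof}

\subsection{Proof of Theorem~\ref{th-1}: the winding argument}\label{sec-2.2}

Fix $R>1$. For a steady state with $h(-\pi/2)>Rq$, let $\theta_{R}$ be the first angle after $-\pi/2$ at which $h=Rq$. It exists because $\min h\le q$. We define
\begin{equation*}
P(h,q):=\bigl(\eta h'(\theta_{R}),\ \eta^{2}q\,h''(\theta_{R})\bigr).
\end{equation*}
These are the first two derivatives at $s=0$ of $s\mapsto h(\theta_{R}+\eta qs)/q$.

\begin{proposition}\label{prop}
Let $0<m_{0}<m_{1}$, and let $R$ be large enough in terms of $m_{0}$ and $m_{1}$. Every sequence of steady states with $\eta_{n}\to0$ and $\eta_{n}^{1/2}M_{n}\to m\in[m_{0},m_{1}]$ has a subsequence along which $h_{n}(-\pi/2)\to\infty$, $q_{n}\to\bar q\in(0,2/3]$ and $P(h_{n},q_{n})\to\bar P\in\Sigma_{R}$. Moreover:
\begin{itemize}
\item[$(a)$] $\bar P$ is admissible;
\item[$(b)$] $K(\bar P)=\bar q\,\kappa(m)$;
\item[$(c)$] $\bar q=2/3$ or $\bar P=P_{R}$.
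\end{itemize}
\end{proposition}

Assuming the proposition, we prove Theorem~\ref{th-1}. Choose $m_{0}<m_{*}<m_{1}$ with
\begin{equation*}
\tfrac23\kappa(m_{0})<K_{0}/2,\qquad\tfrac23\kappa(m_{1})>K_{1},
\end{equation*}
and then $R$ as in Lemma~\ref{lem-sign} and Proposition~\ref{prop}. Take $r_{0}\le K_{0}/4$ so small that the closed disc $B$ of centre $P_{R}$ and radius $r_{0}$ lies in $\Sigma_{R}\cap\{K\ge K_{0}/2\}$ and does not contain $\Gamma(t_{1})$.

For $0<r_{1}<r_{0}$, let $\mathcal A$ be the annulus $r_{1}\le|P-P_{R}|\le r_{0}$. Moving along $\Gamma$ towards $P_{R}$, let $\gamma$ be the arc from the last point on the outer circle to the first subsequent point on the inner circle. By Lemma~\ref{lem-spiral}, we can fix $r_{1}$ so that the argument increases by more than $(N+5)\pi$ along $\gamma$. The simple arc $\gamma$ cuts the annulus, so $\arg(P-P_{R})$ has a continuous determination $\varphi$ on $\mathcal A\setminus\gamma$. On each boundary circle, $\varphi$ is within $2\pi$ of the argument at the corresponding endpoint of $\gamma$. Hence its values on the two circles differ by more than $(N+1)\pi$.

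Consider the steady states with $m:=\eta^{1/2}M\in[m_{0},m_{1}]$. For small $\varepsilon$ they have the following properties. Each one follows from Proposition~\ref{prop}, applied to a sequence of counterexamples.
\begin{itemize}
\item[(i)] $P$ is defined and $h'(\theta_{R})<0$. Hence $P$ is a continuous function of the steady state.
\item[(ii)] $P\notin\gamma$, by $(a)$ and the compactness of $\gamma$.
\item[(iii)] $P\notin B$ when $m=m_{0}$, by $(b)$.
\item[(iv)] $|P-P_{R}|<r_{1}$ when $m=m_{1}$. Indeed, $(a)$, $(b)$ and Lemma~\ref{lem-adm} exclude $\bar q=2/3$, so $\bar P=P_{R}$ by $(c)$.
\item[(v)] If $P\in\mathcal A$, then $K(P)=\frac23\kappa(m)+o(1)$ uniformly as $\varepsilon\to0$, by $(b)$ and $(c)$.
\end{itemize}
By Lemma~\ref{lem-sign}, $\pm(K-K_{0})$ has a positive minimum on the segment
\begin{equation*}
S_{\pm}:=\{P_{R}\pm(0,t):r_{1}\le t\le r_{0}\}.
\end{equation*}
Since $\frac23\kappa(m_{*})=K_{0}$, property (v) gives $\sigma_{N}>0$ such that, for all small $\varepsilon$,
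\begin{equation}\label{eq-alt}
P\in S_{\pm}\quad\Longrightarrow\quad\pm(m-m_{*})>\sigma_{N}.
\end{equation}

Lemma~\ref{lem-cont} provides a continuum of steady states joining $m=m_{0}$ to $m=m_{1}$. By (i)--(iv), it has a subcontinuum on which $P$ takes values in $\mathcal A\setminus\gamma$ and reaches both boundary circles. There the range of $\varphi\circ P$ contains $N+1$ consecutive numbers $\varphi_{0}<\dots<\varphi_{N}$ of the form $\pi/2+k\pi$.

For $j=1,\dots,N$, take a subcontinuum of $\{\varphi_{j-1}\le\varphi\circ P\le\varphi_{j}\}$ which meets both levels. One level corresponds to $S_{+}$ and the other to $S_{-}$. By \eqref{eq-alt}, every value of $m$ in $[m_{*}-\sigma_{N},m_{*}+\sigma_{N}]$ is attained on this subcontinuum, at a point where $\varphi_{j-1}<\varphi\circ P<\varphi_{j}$. These $N$ steady states are distinct. \qed

\section{Proof of Theorem~\ref{th-1}: the asymptotic analysis}\label{sec-3}

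It remains to prove Proposition~\ref{prop}. We omit the index $n$ and pass to subsequences without notice. The symbols $o(1)$ and $O(\cdot)$ refer to $n\to\infty$, and $c,C>0$ do not depend on $n$. We know that $0<q<1$, but no positive lower bound for $q$ is available before Section~\ref{sec-3.3}.

We measure the angle from the bottom of the cylinder, on three scales:
\begin{equation*}
x:=\theta+\frac{\pi}{2},\qquad X:=\frac{x}{\eta^{1/2}},\qquad\xi:=\frac{x}{\eta}.
\end{equation*}
The top is at $X=T:=\pi\eta^{-1/2}$. The functions $H(\xi):=h(\theta)$ and $V(X):=\eta h(\theta)$ satisfy $V'=\eta^{1/2}H'$, $V''=H''$, $V'''=\eta^{-1/2}H'''$ and
\begin{equation}\label{eq-H}
H'''+\eta^{2}H'+g_{q}(H)=a,\qquad a:=\tfrac13\sin x .
\end{equation}
We often use the following elementary fact. If $|f'''|\ge\beta$ on an interval $I$ of length $l$, then
\begin{equation}\label{eq-el}
\sup_{I}|f|\ge c\beta l^{3},\qquad\int_{I}f''^{2}\ge c\beta^{2}l^{3}.
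\end{equation}

\subsection{Identifying the pool}\label{sec-3.1}

We have $\int V\,dX=\eta^{1/2}M\to m$, and \eqref{eq-H2} gives $\int V''^{2}dX=\eta^{7/2}\int h''^{2}d\theta\le C$. By interpolation,
\begin{equation}\label{eq-V}
\|V\|_{\infty}+\|V'\|_{\infty}+\int(V^{2}+V'^{2}+V''^{2})\,dX\le C .
\end{equation}
Put $A:=\eta^{-1/2}a$. Where $V\ge\eta^{2/3}$ we have $0\le\eta^{-1/2}g_{q}(H)\le\eta^{1/6}$, so
\begin{equation}\label{eq-out}
V'''=A+o(1)\qquad\text{uniformly on }\{V\ge\eta^{2/3}\}.
\end{equation}

By \eqref{eq-V}, $V$ converges in $\mathcal C^{1}_{loc}(\mathbb R)$ to an integrable function $\bar V\ge0$. Where $\bar V>0$, the convergence is locally in $\mathcal C^{3}$ and $\bar V'''=X/3$. On a component of $\{\bar V>0\}$, therefore, $\bar V$ is a quartic with leading coefficient $1/72$ and no cubic term. The component is bounded, by integrability, and its endpoints are double zeros. Hence they are opposite, and for some $\ell\ge0$
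\begin{equation*}
\bar V(X)=\tfrac1{72}(\ell^{2}-X^{2})^{2}\ \text{ for }|X|\le\ell,\qquad\bar V(X)=0\ \text{ for }|X|\ge\ell .
\end{equation*}
For $V(T+\cdot)$ the leading coefficient would be $-1/72$, so the limit is zero. The limit is also zero for translates to points where $|A|\to\infty$, by \eqref{eq-el}--\eqref{eq-out}. Thus
\begin{equation}\label{eq-zero}
V\to0\qquad\text{uniformly on }[\ell,2T-\ell].
\end{equation}

We check that no mass is lost. Let $\Lambda\ge1$, and let $I$ be an interval of length $l$ on which $V>\eta^{2/3}$ and $|A|\ge\Lambda$. Then $D_{I}:=\int_{I}V''^{2}\ge c\Lambda^{2}l^{3}$. In a period, the set $\{|A|<1\}$ consists of two intervals of bounded length. So all components of $\{V>\eta^{2/3}\}$ have bounded length. For a component $I$ on which $|A|\ge\Lambda$,
\begin{equation*}
\int_{I}(V-\eta^{2/3})\le l^{5/2}D_{I}^{1/2}\le C\Lambda^{-5/3}D_{I}^{4/3}\le C\Lambda^{-5/3}D_{I}.
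\end{equation*}
The sum over these components is at most $C\Lambda^{-5/3}$. The other components lie within a distance $C(\Lambda)$ of the bottom or of the top. Since $2T\eta^{2/3}\to0$ and $\Lambda$ is arbitrary, we obtain $m=\int_{\mathbb R}\bar V=2\ell^{5}/135$. In particular $\ell>0$, $h(-\pi/2)\to\infty$ and
\begin{equation*}
\bar V''(\ell^{-})=\ell^{2}/9=\kappa(m)=:\kappa .
\end{equation*}

\subsection{Bounding the film on the rising side}\label{sec-3.2}

Let $J_{k}$ be the interval of values of $\xi$ for which $\ell/2\le X\le T-k$. On $J_{1}$ we have $a\ge c\eta^{1/2}$, while $\eta^{2}H'=O(\eta^{3/2})$. Hence
\begin{equation*}
H'''+g_{q}(H)=b,\qquad a/2\le b\le2a\qquad\text{on }J_{1},
\end{equation*}
where $b:=a-\eta^{2}H'$. We set
\begin{equation*}
E_{q}:=H'H''+\frac1qG\Bigl(\frac Hq\Bigr)=H'H''+\frac1{2q}-\frac1H+\frac{q}{2H^{2}},
\end{equation*}
so that $E_{q}'=H''^{2}+bH'$.

\smallskip\noindent
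\textit{Step 1. A barrier.} We claim that, for large $n$,
\begin{equation}\label{eq-bar}
qE_{q}\le\tfrac12\quad\text{at all points of $J_{3}$ where $H'\ge0$ and $H''\ge0$.}
\end{equation}
Suppose that this fails at some point, and move to the right of it. As long as $H'\ge0$, the function $E_{q}$ does not decrease. So $H'''\ge b>0$ while $H<q$, and $H'H''>1/(2H)$ once $H\ge q$. It follows that $H'$ and $H''$ are positive on the rest of $J_{1}$.

By \eqref{eq-el}, $H$ is at least $q$ after a $\xi$-length $O(\eta^{-1/6})$. From then on $(H'^{2})'\ge\eta^{1/3}$ as long as $H\le\eta^{-1/3}$, so $H$ exceeds $\eta^{-1/3}$ after a further length $O(\eta^{-1/3})$. Both lengths are $o(1)$ in the variable $X$. Then \eqref{eq-out} gives $V'''\ge1/4$ on $[T-2,T-1]$, contradicting \eqref{eq-el} and \eqref{eq-zero}. This proves \eqref{eq-bar}.

In particular, $H\ge q/2$ at every local minimum in $J_{3}$. A component of $\{H<q\}$ which meets $J_{4}$ does not contain the left endpoint of $J_{1}$, and it has length $O(\eta^{-1/6})$. So it lies in $J_{3}$. We conclude that
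\begin{equation}\label{eq-low}
H\ge q/2\ \text{ on }J_{4},\qquad H'H''\le1/H\ \text{ on }J_{4}\cap\{H'\ge0\}.
\end{equation}

\smallskip\noindent
\textit{Step 2. The descent from the pool.} Let
\begin{equation*}
\omega(\rho):=\int_{\mathbb R}(\rho+\kappa s^{2}/4)^{-2}\,ds .
\end{equation*}
Fix $R_{1}\ge1$, depending only on $m_{0}$, with $\omega(R_{1})\le\kappa/8$. Let $\sigma>0$ be small. At $X=\ell-\sigma$ we have $H\to\infty$ and $|H''-\kappa|\le C\sigma+o(1)$. The integral of $b\,d\xi$ over $|X-\ell|\le\sigma$ is at most $C\sigma$.

Move to the right from $X=\ell-\sigma$. As long as $X\le\ell+\sigma$, $H\ge\rho\ge R_{1}$ and $H''\ge\kappa/2$, the integral of $g_{q}(H)$ lies in $[0,\omega(\rho)]$. Hence
\begin{equation}\label{eq-curv}
|H''-\kappa|\le C\sigma+\omega(\rho)+o(1).
\end{equation}
Consequently $\kappa/2\le H''\le2\kappa$ until either $H=R_{1}$ or $X=\ell+\sigma$. By \eqref{eq-zero}, the first event occurs first.

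Let $\xi_{1}$ be the first positive point with $H=R_{1}$. Since $\sigma$ is arbitrary, $\eta^{1/2}\xi_{1}\to\ell$. We claim that
\begin{equation}\label{eq-slope}
-C\le H'(\xi_{1})\le0 .
\end{equation}
Suppose that $H'(\xi_{1})=-S$, with $S$ large. On $[\xi_{1},\xi_{1}+1]$ we have $H''\le3\kappa$ as long as $H\ge q$. So $H$ reaches the level $q$ in this interval, with slope at most $3\kappa-S$. By \eqref{eq-low}, $H'''\le b+4/q^{2}\le5/q^{2}$. After a further length $q$, Taylor's formula gives
\begin{equation*}
H\le q+(3\kappa-S)q+\tfrac32\kappa q^{2}+\tfrac56q .
\end{equation*}
This is negative for large $S$, which proves \eqref{eq-slope}.

\smallskip\noindent
\textit{Step 3. An upper bound beyond the pool.} We claim that
\begin{equation}\label{eq-up}
H\le Cq^{-1/3}a^{-2/3}\qquad\text{on }J_{5}\cap\{\xi\ge\xi_{1}\}.
\end{equation}
By \eqref{eq-low}, $(H'^{3})'\le3H'/H$ where $H'\ge0$. At a point where $H'>0$, we integrate from the last zero of $H'$. This gives
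\begin{equation}\label{eq-tanner}
H'^{3}\le3\log(2H/q)\qquad\text{on }J_{4}\cap\{\xi\ge\xi_{1}\},
\end{equation}
a one-sided form of the Cox--Voinov law for advancing contact lines.

Fix $\xi_{0}\ge\xi_{1}$ in $J_{5}$, and put $a_{0}:=a(\xi_{0})$ and $\rho:=R_{1}+3a_{0}^{-1/2}$. We may assume $H(\xi_{0})>\rho$. Let $I=(\alpha,\beta)$ be the component of $\{H>\rho\}$ containing $\xi_{0}$, so that $\alpha>\xi_{1}$. Consider the part of $I$ within $X$-distance $\min\{1,\ell/4\}$ of $\xi_{0}$. There $a\ge a_{0}/2$, so $H'''\ge a_{0}/8$ and $V'''\ge c$. By \eqref{eq-el} and \eqref{eq-zero}, this part has $X$-length $o(1)$. Hence it is all of $I$, and $I\subset J_{4}$.

Let $Y:=\max_{I}H$, $S:=(3\log(2Y/q))^{1/3}$ and $w:=H-\rho$. By \eqref{eq-tanner}, $w'\le S$ on $I$. Therefore
\begin{equation*}
\frac{a_{0}}{8}\cdot\frac{(Y-\rho)^{2}}{2S}\le\frac{a_{0}}{8}\int_{I}w\le\int_{I}ww'''=\frac{w'(\alpha)^{2}-w'(\beta)^{2}}{2}\le\frac{S^{2}}{2}.
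\end{equation*}
Thus $Y\le Ca_{0}^{-1/2}(\log(2Y/q))^{1/2}\le Ca_{0}^{-1/2}(Y/q)^{1/4}$, which gives \eqref{eq-up}.

\subsection{Determining the flux and the limit profile}\label{sec-3.3}

We now regard $h$ and $\mathcal E:=E_{q}-aH$ as functions of $x$. By \eqref{eq-H}, $d\mathcal E/d\xi=H''^{2}-\eta^{2}H'^{2}-H\,da/d\xi$. By \eqref{eq-V}, $\int\eta^{2}H'^{2}d\xi=O(\eta^{1/2})$. So, uniformly for $0\le x_{1}\le x_{2}\le2\pi$,
\begin{equation}\label{eq-lyap}
\mathcal E(x_{2})-\mathcal E(x_{1})=\int_{x_{1}/\eta}^{x_{2}/\eta}H''^{2}\,d\xi-\frac13\int_{x_{1}}^{x_{2}}h\cos x\,dx+o(1).
\end{equation}

\smallskip\noindent
\textit{Step 1. Information from the falling side.} We claim that
\begin{equation}\label{eq-fall}
q\,\mathcal E\le o(1)\qquad\text{uniformly on }[\pi/2,\pi].
\end{equation}
Let $0<d<\pi/4$, and let $\zeta(x)\ge0$ be smooth, with integral $1$ and support in $(\pi+d,\pi+2d)$. There $d/6\le-a\le d$. We multiply the equation $\eta^{3}(h_{xxx}+h_{x})+g_{q}(h)=a$ by $\zeta\,(h-q)$ and integrate. The capillary term becomes
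\begin{equation*}
\eta^{3}\int\Bigl(\tfrac32\zeta_{x}h_{x}^{2}-\tfrac12(\zeta_{xxx}+\zeta_{x})(h-q)^{2}\Bigr)dx,
\end{equation*}
which is $O(\eta^{1/2})$ by \eqref{eq-V}. Hence
\begin{equation*}
\int\zeta\,\frac{(h-q)^{2}}{h^{3}}+\int\zeta|a|h=q\int\zeta|a|+o(1)\le d+o(1).
\end{equation*}
In particular $\int\zeta h\le6+o(1)$. Distinguishing the cases $h\le1$ and $h\ge1$, we see that
\begin{equation*}
2G(h/q)=\frac{(h-q)^{2}}{h^{2}}\le\frac{(h-q)^{2}}{h^{3}}+\Bigl(\frac{(h-q)^{2}}{h^{3}}\Bigr)^{1/2}h^{1/2}.
\end{equation*}
So $\int\zeta G(h/q)\le C\sqrt d+o(1)$, with $C$ independent of $d$. Also $\int\zeta H'H''dx=-\frac12\eta^{3}\int\zeta_{x}h_{x}^{2}\,dx=o(1)$. Altogether, $q\int\zeta\mathcal E\le C\sqrt d+o(1)$. By \eqref{eq-lyap}, $\mathcal E$ is nondecreasing on $[\pi/2,3\pi/2]$ up to an error $o(1)$. As $d$ is arbitrary, \eqref{eq-fall} follows.

\smallskip\noindent
\textit{Step 2. The limit $\bar q$ of $q$ is positive.} The right-hand side of \eqref{eq-up} is integrable in $x$. So \eqref{eq-lyap} and \eqref{eq-fall} give $q\,\mathcal E(\eta\xi_{1})\le Cq^{2/3}+o(1)$. On the other hand, $H'$ and $H''$ are bounded at $\xi_{1}$, so $q\,\mathcal E(\eta\xi_{1})=G(R_{1}/q)+O(q)$. If $q\to0$, these two relations give $1/2\le0$.

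\smallskip\noindent
\textit{Step 3. The limit profile.} By \eqref{eq-low}, $H'''$ is now bounded on $J_{4}$. The functions $s\mapsto H(\xi_{1}+qs)/q$ therefore converge in $\mathcal C^{2}_{loc}(\mathbb R)$ to a solution $U\ge1/2$ of \eqref{eq-LL}. Along them, both $qE_{q}$ and $q\,\mathcal E$ converge to $E$. By Step~2 of Section~\ref{sec-3.2}, $U(0)=R_{1}/\bar q$ and $U$ lies in $\mathcal N$ for $s<0$. Letting $n\to\infty$, $\sigma\to0$ and $\rho\to\infty$ in \eqref{eq-curv}, in this order, we find
\begin{equation}\label{eq-K}
U''(-\infty)=\bar q\,\kappa .
\end{equation}

Suppose that $E>1/2$ at some point. Since $G(U)\le1/2$, we have $U'U''>0$ from that point on. The two factors cannot both be positive, by \eqref{eq-bar}. They cannot both stay negative, because $U>0$. Hence $E\le1/2$, and $U$ is admissible.

\smallskip\noindent
\textit{Step 4. We have $\bar q\le2/3$, and $U$ is the Landau--Levich solution if $\bar q<2/3$.} On compact subsets of $0<x<\pi$, the function $H$ is bounded above and away from zero, by \eqref{eq-low} and \eqref{eq-up}. Hence $H'''$, $H''$, $H'$ and $\mathcal E$ are bounded there. By \eqref{eq-lyap} and Helly's theorem, $\mathcal E$ converges pointwise on $(0,\pi)$ to a function $e$. On each compact subinterval, $e(x)+Cx$ is nondecreasing for some $C$.

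Let $x$ be a continuity point of $e$. By \eqref{eq-lyap}, the integral of $H''^{2}$ over any bounded $\xi$-neighbourhood of $x/\eta$ tends to zero. So every limit of $H(x/\eta+\cdot)$ is a constant $y>0$, and
\begin{equation*}
g_{\bar q}(y)=a(x),\qquad e(x)=\Psi_{x}(y),\qquad\text{where }\ \Psi_{x}(y):=\frac{G(y/\bar q)}{\bar q}-a(x)y .
\end{equation*}
The continuity points are dense, so $4/(27\bar q^{2})\ge1/3$. This means $\bar q\le2/3$.

Assume $\bar q<2/3$. For every $x\in(0,\pi)$ the equation $g_{\bar q}(y)=a(x)$ then has exactly two roots, $\bar q<y_{-}<3\bar q/2<y_{+}$. They are a local minimum point and a local maximum point of $\Psi_{x}$. The critical values $e_{\pm}(x):=\Psi_{x}(y_{\pm})$ are continuous, and they satisfy $e_{-}<e_{+}$ and $e_{-}<\Psi_{x}(\bar q)<0$. For $x$ near $\pi$ we also have $e_{+}\ge\Psi_{x}(3\bar q/2)>0$.

Since $e(x)+Cx$ is locally nondecreasing, $e$ cannot pass from $e_{+}$ to $e_{-}$. (This is the absence of decreasing shocks observed in \cite{BBO09}.) If $e=e_{+}$ at one continuity point, the same holds at all later ones, which contradicts \eqref{eq-fall}. So $e=e_{-}<0$ at every continuity point $x$. For such $x$ and for fixed $s\ge0$, \eqref{eq-lyap} and \eqref{eq-up} give
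\begin{equation*}
E(s)\le\bar q\,e(x)+Cx^{1/3}.
\end{equation*}
Letting $x\to0$ we get $E\le0$ on $[0,\infty)$, and hence on $\mathbb R$. By Lemma~\ref{lem-adm}, $U$ lies on the Landau--Levich orbit.

\smallskip\noindent
\textit{Step 5. Conclusion.} By \eqref{eq-K} and Step~4, $\bar q\ge q_{0}:=\min\{2/3,K_{0}/\kappa(m_{1})\}$. Let $R>R_{1}/q_{0}$, a condition which involves only $m_{0}$ and $m_{1}$. Then $U$ crosses $\Sigma_{R}$ at a negative time, at a point $\bar P$. For large $n$, the first positive point with $H=Rq$ lies on the convex descent to $\xi_{1}$, within bounded distance of $\xi_{1}$. Hence $P(h,q)\to\bar P$. Properties $(a)$ and $(b)$ follow from Step~3, and $(c)$ follows from Step~4. This completes the proofs of Proposition~\ref{prop} and of Theorem~\ref{th-1}. \qed

\section{Further results}\label{sec-4}

\subsection{Proof of Corollary~\ref{cor-1}}

By Proposition~\ref{prop}, every limit point $\bar q$ of $(q_{n})$ is at most $2/3$, and it equals either $2/3$ or $K_{0}/\kappa(m)$. If $m\le m_{*}$, then $K_{0}/\kappa(m)\ge2/3$, so $\bar q=2/3$. Define $m^{*}$ by $\frac23\kappa(m^{*})=K_{1}$. If $m>m^{*}$, then Lemma~\ref{lem-adm} excludes $\bar q=2/3$. \qed

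\subsection{Pairs of solutions with prescribed flux}

For a steady state we put $\mu:=\max h/q$.

\begin{lemma}\label{lem-ends}
Let $\varepsilon>0$ be fixed. Uniformly over the steady states, $q\to0$ and $\mu\to1$ as $M\to0$, while $q\to0$ and $\mu\to\infty$ as $M\to\infty$. Moreover, $q>1/2$ whenever $\mu=3/2$.
\end{lemma}

\begin{proof}
The limits for $M\to0$ follow from $q\le M/2\pi$, \eqref{eq-H2} and \eqref{eq-log}.

Let $M\to\infty$, so that $\mu\ge M/2\pi\to\infty$. By \eqref{eq-H2}, a subsequence of $h/M$ converges uniformly to a nonzero, non-negative trigonometric polynomial of degree at most one. Hence $h\to\infty$ almost everywhere. If $q$ stayed away from zero, $g_{q}(h)$ would be bounded above, and Fatou's lemma would contradict $\int g_{q}(h)(1+\cos\theta)=\pi/3$.

Finally, suppose that $\mu=3/2$ and $q\le1/2$. The function $u:=h/q$ solves
\begin{equation*}
\eta^{3}q^{3}(u'''+u')+g(u)=\lambda\cos\theta,\qquad\lambda:=q^{2}/3\le1/12 .
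\end{equation*}
Multiplying by $u-1$ and by $u''$, we obtain
\begin{equation*}
D:=\int\frac{(u-1)^{2}}{u^{3}}=\lambda\int(u-1)\cos\theta=\int g'(u)u'^{2}.
\end{equation*}
The function $2\lambda(u-1)\cos\theta-(u-1)^{2}u^{-3}$ has integral $D$. It is at most $\frac{27}{8}\lambda^{2}\cos^{2}\theta$ where $\cos\theta\ge0$, and at most $\lambda^{2}\cos^{2}\theta$ elsewhere. So $D\le35\pi\lambda^{2}/16<0.048$.

Let $F(u):=\int_{1}^{u}\sqrt{g'(s)}\,ds$. This function is concave on $(0,3/2]$, so
\begin{equation*}
F(u)\le u-1=g(u)+(1+u+u^{2})\frac{(u-1)^{2}}{u^{3}}.
\end{equation*}
As $\int g(u)=0$, the mean of $F(u)$ is at most $19D/(8\pi)$. The periodic Sobolev inequality $\|f-\bar f\|_{\infty}^{2}\le\frac{\pi}{6}\int f'^{2}$, where $\bar f$ is the mean of $f$, then gives
\begin{equation*}
F(3/2)\le\frac{19D}{8\pi}+\Bigl(\frac{\pi D}{6}\Bigr)^{1/2}<\frac15 .
\end{equation*}
But Jensen's inequality gives $F(3/2)=\int_{1}^{3/2}s^{-2}\sqrt{3-2s}\,ds\ge\frac13\bigl(\frac65\bigr)^{-2}>\frac15$, a contradiction.
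\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-2}]
Denote the prescribed flux by $\hat q$, and suppose first that $\hat q\le1/2$. By Lemmas~\ref{lem-cont} and~\ref{lem-ends}, some continuum of steady states contains a point with $q<\hat q$ and $\mu<3/2$, and a point with $q<\hat q$ and $\mu>3/2$. The component of $\{\mu\le3/2\}$ through the first point reaches $\{\mu=3/2\}$, where $q>\hat q$. So it contains a solution with flux $\hat q$ and $\mu<3/2$. In the same way, the component of $\{\mu\ge3/2\}$ through the second point contains a solution with flux $\hat q$ and $\mu>3/2$.

Now let $\hat q<2/3$, and choose $m>m^{*}$ with $K_{0}/\kappa(m)<\hat q$. By Corollary~\ref{cor-1}, for small $\varepsilon$ all steady states of mass $m_{*}\eta^{-1/2}$ have $q>\hat q$, and all those of mass $m\eta^{-1/2}$ have $q<\hat q$. By Lemma~\ref{lem-bounds}, those of mass $\hat q$ also have $q<\hat q$. We apply Lemma~\ref{lem-cont} to the intervals $[\hat q,m_{*}\eta^{-1/2}]$ and $[m_{*}\eta^{-1/2},m\eta^{-1/2}]$. This gives two solutions with flux $\hat q$, one with mass below $m_{*}\eta^{-1/2}$ and one with mass above it.
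\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AHS03}
J.~Ashmore, A.~E.~Hosoi, H.~A.~Stone, The effect of surface tension on rimming flows in a partially filled rotating cylinder, J. Fluid Mech. 479 (2003) 65--98.

\bibitem{BCPP11}
D.~Badali, M.~Chugunova, D.~E.~Pelinovsky, S.~Pollack, Regularized shock solutions in coating flows with small surface tension, Phys. Fluids 23 (2011) 093103. The open questions are quoted from Section~4 of the preprint version, arXiv:1101.3033.

\bibitem{BBK08}
E.~S.~Benilov, M.~S.~Benilov, N.~Kopteva, Steady rimming flows with surface tension, J. Fluid Mech. 597 (2008) 91--118.

\bibitem{BBO09}
E.~S.~Benilov, M.~S.~Benilov, S.~B.~G.~O'Brien, Existence and stability of regularized shock solutions, with applications to rimming flows, J. Engrg. Math. 63 (2009) 197--212.

\bibitem{CPT10}
M.~Chugunova, M.~C.~Pugh, R.~M.~Taranets, Nonnegative solutions for a long-wave unstable thin film equation with convection, SIAM J. Math. Anal. 42 (2010) 1826--1853.

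\bibitem{GS11}
D.~Ginsberg, G.~Simpson, Analytical and numerical results on the positivity of steady state solutions of a thin film equation, arXiv:1101.3261.

\bibitem{JLLV26}
J.~Joussen, J.~Laudien, C.~Lienstromberg, J.~J.~L.~Vel\'azquez, Analysis of a three-dimensional fluid flow in rotating cylinders, arXiv:2605.10305.

\bibitem{KLV24}
I.~M.~Karabash, C.~Lienstromberg, J.~J.~L.~Vel\'azquez, Multi-parameter Hopf bifurcations of rimming flows, arXiv:2406.11690.

\bibitem{Ka07}
E.~A.~Karabut, Two regimes of liquid film flow on a rotating cylinder, J. Appl. Mech. Tech. Phys. 48 (2007) 55--64.

\bibitem{LL42}
L.~Landau, B.~Levich, Dragging of a liquid by a moving plate, Acta Physicochim. URSS 17 (1942) 42--54.

\bibitem{Ma99}
J.~Mawhin, Leray--Schauder degree: a half century of extensions and applications, Topol. Methods Nonlinear Anal. 14 (1999) 195--228.

\bibitem{Mo77}
H.~K.~Moffatt, Behaviour of a viscous film on the outer surface of a rotating cylinder, J. M\'ecanique 16 (1977) 651--673.

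\bibitem{Pu77}
V.~V.~Pukhnachov, Motion of a liquid film on the surface of a rotating cylinder in a gravitational field, J. Appl. Mech. Tech. Phys. 18 (1977) 344--351.

\bibitem{Pu05}
V.~V.~Pukhnachov, On the equation of a rotating film, Sibirsk. Mat. Zh. 46 (2005) 1138--1151.

\bibitem{TGT14}
D.~Tseluiko, M.~Galvagno, U.~Thiele, Collapsed heteroclinic snaking near a heteroclinic chain in dragged meniscus problems, Eur. Phys. J. E 37 (2014) 33.

\bibitem{Wh58}
G.~T.~Whyburn, Topological Analysis, Princeton University Press, Princeton, 1958.

\end{thebibliography}

\end{document}
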